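\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\tG}{{\tt G}}
\newcommand{\tH}{{\tt H}}
\newcommand{\tD}{{\tt D}}
\newcommand{\tT}{{\tt T}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\arr}{\overrightarrow}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\BarC}{Bar}

\title{On the growth of torsion in magnitude (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

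\begin{document}

\begin{abstract}
We determine how fast the torsion in the magnitude homology of graphs can grow with the genus, sharpening a non-effective theorem of Caputi and Collari. Let $m(g,k,l)$ be the least positive integer annihilating the torsion of $\MH_{k,l}$ on all graphs of genus at most $g$. In every bidegree where torsion can occur, each prime has exponent $\Theta(g^{\lfloor k/2\rfloor})$ in $m(g,k,l)$. Moreover, $\log\log m(g,k,l)$ has order $g$ for $k=3$, and order $g\log g$ for $k\geq4$. Allowing all lengths $l$ at once costs at most a factor $\log g$ in these estimates. No bound holds for all degrees $k$ at once: the magnitude homology of a single finite graph contains every finite Abelian group. We also show that, in fixed genus and degree, the rank is at most linear in the number of edges.
\end{abstract}
\maketitle

\section*{Introduction}

The magnitude of a graph is a power series which Leinster~\cite{Lei} attached to its shortest path metric. Hepworth and Willerton~\cite{HW} exhibited it as the graded Euler characteristic of a family of Abelian groups $\MH_{k,l}(\tG)$, the magnitude homology of $\tG$ in degree $k$ and length $l$. The dual theory $\MH^k_l(\tG)$ was developed by Hepworth~\cite{Hep}.

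The torsion of these groups is invisible to magnitude. Its existence was established by Kaneta and Yoshinaga~\cite{KY}, who embedded the homology of a triangulated manifold in the magnitude homology of a Hasse diagram. Sazdanovic and Summers~\cite{SS} deduced that every finite Abelian group occurs as a subgroup for some graph; see also~\cite{MS}. In these constructions the graph becomes more complicated as the group grows.

Caputi and Collari explained this in terms of the \emph{genus} $\#E(\tG)-\#V(\tG)+1$. Their main theorem \cite[Theorem~1]{CC} says that, in a given degree, one integer annihilates the torsion for all graphs of genus at most~$g$. It has since been extended to quivers~\cite{CCR} and to Eulerian magnitude homology~\cite{CM}. The method is the Noetherianity of the contraction category~\cite{PR}, and it gives no estimate for the annihilator.

\subsection*{Statement of results}
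Write $m(g,k,l)$ for the least positive integer which annihilates $\Tors\MH_{k,l}(\tG)$ for all $\tG$ of genus at most $g$. Write $m(g,k)$ for the least one which does so for all $l$ simultaneously. Since $\Tors\MH_{k,l}\cong\Tors\MH^{k+1}_l$, the number $m(g,k)$ is the optimal constant of \cite[Theorem~1]{CC} in cohomological degree $k+1$. There is no torsion unless $l>k\geq3$ (Remark~\ref{rem:low}). In all the remaining bidegrees we prove the following, where $v_p$ is the $p$-adic valuation.

\begin{introthm}\label{thm:A}
Let $g\geq1$ and $l>k\geq3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every prime power dividing $m(g,k,l)$ is at most
$\min\{g+1,l\}^{16^k g^{\lfloor k/2\rfloor}}$.
\item For every prime $p$ there is a constant $c_p>0$, depending only on $p$, such that
\[ v_p\big(m(g,k,l)\big)\geq\lfloor c_p\,g\rfloor^{\lfloor k/2\rfloor}. \]
\end{enumerate}
In particular, $v_p(m(g,k,l))=\Theta(g^{\lfloor k/2\rfloor})$ as $g\to\infty$, for fixed $p$, $k$ and $l$.
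\end{introthm}

Thus the least common multiple of the integers up to $(g+1)^{16^kg^{\lfloor k/2\rfloor}}$ annihilates the torsion in all lengths. For fixed $p$ and large fixed $g$, the maximal order of $p$-torsion is doubly exponential in $k$. We also find the size of the annihilator itself.

\begin{introthm}\label{thm:B}
Fix $l>k\geq3$. As $g\to\infty$,
\[
\log\log m(g,k,l)=\begin{cases}\Theta(g)&\text{if }k=3,\\ \Theta(g\log g)&\text{if }k\geq4,\end{cases}
\qquad
\log\log m(g,k)=\begin{cases}O(g\log g)&\text{if }k=3,\\ O(g\log^2 g)&\text{if }k\geq4.\end{cases}
\]
\end{introthm}

Both theorems are sharp up to constants in each bidegree. For $m(g,k)$, which is a multiple of $m(g,k,l)$, they leave a factor $\log g$ between the upper and lower bounds. We do not know whether this factor is needed.

It is natural to ask whether the degree can be dropped from the theorem of Caputi and Collari, at least as far as the set of primes is concerned. It cannot, even for one graph.

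\begin{introthm}\label{thm:C}
There is a finite graph $\tG$ such that every finite Abelian group embeds in $\MH_{k,k+1}(\tG)$ for some $k$.
\end{introthm}

Finally, \cite[Theorem~3]{CC} bounds the rank in degree $k$ by a polynomial of degree $g+k+1$ in the number of edges. The true growth is linear.

\begin{introthm}\label{thm:D}
Let $\bK$ be a field and $g,k\geq1$. Every graph $\tG$ of genus at most $g$ satisfies
\[ \dim_\bK\MH_{k,*}(\tG;\bK)\leq 2^k(2g)^{\lfloor k/2\rfloor}\,\#E(\tG). \]
For infinitely many graphs of genus $g$, the dimension is at least $\frac12 g^{\lfloor k/2\rfloor}\,\#E(\tG)$.
\end{introthm}

For the upper bounds we regard magnitude homology as the bar homology of the distance algebra, following Asao and Ivanov~\cite{AI}. We compare this algebra with the algebra of non-backtracking walks, much as in the proof of Serre's inequality for Poincar\'e series (see~\cite{Avr}). Algebraic Morse theory~\cite{Sko} then gives a complex with few generators \emph{and} small coefficients. Morse matchings were applied to magnitude homology by Gu~\cite{Gu}, and minimal resolutions for geodetic spaces and cycles were found by Asao and Wakatsuki~\cite{AW}.

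For the lower bounds we encode finite automata in the relations of diagonal magnitude cohomology, which were described in~\cite{Hep}. Theorem~\ref{thm:C} is an analogue of Anick's finite complex whose loop space has torsion of all orders~\cite{Ani}. The four theorems are proved in Section~\ref{sec:app}, independently of~\cite{CC}; see Remark~\ref{rem:fg}.

\subsection*{Conventions}
Graphs are finite, connected and undirected. We take them to be simple, since loops and multiple edges raise the genus without changing the metric. Coefficients are integral unless displayed. The \emph{norm} of an element of a based free Abelian group is the sum of the absolute values of its coordinates. Constants are not optimised.

\section{Basic notions}

We fix the notation for magnitude homology and record the elementary lemmas on which both kinds of bounds rest.

\subsection{Magnitude homology}
Let $d$ be the path metric of $\tG$. A walk is a \emph{geodesic} if its length is the distance between its endpoints. The group $\MC_{k,l}(\tG)$ is free on the tuples of vertices $(x_0,\dots,x_k)$ with $x_i\neq x_{i+1}$ and $\sum d(x_i,x_{i+1})=l$. The differential is $\partial=\sum_{0<i<k}(-1)^i\partial_i$. Here $\partial_i$ deletes $x_i$ if it lies \emph{between} its neighbours, meaning that $d(x_{i-1},x_i)+d(x_i,x_{i+1})=d(x_{i-1},x_{i+1})$, and $\partial_i$ is zero otherwise. The homology is $\MH_{k,l}(\tG)$.

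The complex is the direct sum of the subcomplexes $\MC(\tG;a,b)$ of tuples from $a$ to $b$. For a set $Y$ of vertices, $\MC(Y;a,b)$ denotes the further subcomplex of tuples with entries in $Y$.

\begin{remark}\label{rem:low}
The groups $\MH_{k,l}$ vanish for $l<k$, and are subgroups of free groups for $l=k$. They are also free for $k\leq2$ (see~\cite{IM} for $k=2$), since the cokernel of $\MC_{k+1,l}\to\MC_{k,l}$ is then obtained by killing some basis elements and identifying others.
\end{remark}

We shall use the wedge formula of \cite[Section~6]{HW}:
\begin{equation}\label{eq:wedge}
\MH_{k,l}(\tG\vee\tH)\cong\MH_{k,l}(\tG)\oplus\MH_{k,l}(\tH)\qquad(k>0).
\end{equation}
A single edge has no torsion, so deleting a leaf does not change the torsion. It therefore suffices to bound torsion for \emph{leafless} graphs, those with all degrees at least $2$. For such a graph of genus at most $g$, we have $\sum_v(\deg v-2)\leq2g-2$. Hence all degrees are at most $2g$, and at most $2g-2$ of them exceed $2$.

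A \emph{filling} of a tuple is a walk obtained by joining consecutive entries by geodesics. A set of walks is \emph{closed} if it is stable under replacing a geodesic subwalk by another geodesic with the same endpoints.

\begin{lemma}\label{lem:closed}
If $\cW$ is a closed set of walks of length $l$, the tuples with a filling in $\cW$ span a direct summand $\MC(\cW)$ of the complex $\MC_{*,l}(\tG)$.
\end{lemma}
\begin{proof}
The fillings of a tuple lie all inside $\cW$ or all outside it. Each of them is also a filling of every non-zero face of the tuple.
\end{proof}

\subsection{Based chain complexes}
Let $C$ be a chain complex of free Abelian groups of finite rank, with a basis whose elements we call \emph{cells}. The first lemma is standard; compare~\cite{Kal}.

\begin{lemma}\label{lem:hadamard}
If $C_n$ has rank $r$, and the boundaries of the cells of degree $n+1$ have norm at most $K$, where $K\geq1$, then $|\Tors H_n(C)|\leq K^r$.
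\end{lemma}
\begin{proof}
The group in question is the torsion of the cokernel of $C_{n+1}\to C_n$. Its order divides every non-zero minor of the largest possible size, and Hadamard's inequality applies.
\end{proof}

A \emph{weighted matching} consists of a partition of the cells into \emph{lower}, \emph{upper} and \emph{critical} ones, a bijection $\sigma\mapsto\sigma^+$ from lower to upper cells, and a \emph{weight} on lower cells with values in a totally ordered set. We require that $\partial\sigma^+$ be $\pm\sigma$ plus a combination of upper cells, critical cells, and lower cells of weight greater than that of $\sigma$. We need the following quantitative form of algebraic Morse theory.

\begin{lemma}\label{lem:morse}
Given a weighted matching, the elements $\sigma^+$ and $\partial\sigma^+$ span an acyclic subcomplex, and the quotient $\overline C$ is free on the critical cells. Suppose that boundaries of cells of degree $n+1$ have norm at most $K$, where $K\geq1$, and that the weight takes at most $D$ values in degree $n$. Then boundaries of cells of degree $n+1$ in $\overline C$ have norm at most $K^{D+1}$.
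\end{lemma}
\begin{proof}
Replacing each lower cell $\sigma$ by $\partial\sigma^+$ is a triangular change of basis, which gives the first claim. Upper cells vanish in $\overline C$. By induction on $i$, using $\partial\sigma^+=0$, a lower cell of degree $n$ with the $i$-th largest weight has norm at most $K^i$ in $\overline C$. The second claim follows.
\end{proof}

\section{A small model for magnitude homology}\label{sec:model}

Throughout this section $\tG$ has genus at most $g$, with $g\geq1$. We first enlarge its magnitude complex, and then shrink it by a matching whose number of weights depends only on the degree.

\subsection{Reduced walks and roots}
The \emph{distance algebra} $A$ has as basis the ordered pairs of vertices. We set $(x,y)(y,z)=(x,z)$ if $y$ is between $x$ and $z$, and all other products are zero. It is graded by distance. Let $A_+$ be its positive part, and $A_0=A/A_+$ the span of the idempotents $e_x=(x,x)$.

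An \emph{arrow} $\arr{uv}$ is an oriented edge. A walk is \emph{reduced} if no arrow in it is immediately followed by its reverse. Let $B$ have as basis the reduced walks, including the trivial ones. The product of two walks is their concatenation if this is defined and reduced, and is zero otherwise. Sending geodesics to their pairs of endpoints, and other walks to zero, gives a surjective ring homomorphism $B\to A$. Let $I$ be its kernel.

For each vertex $x$ fix a spanning tree $\tT_x$ in which the path $\gamma_{xv}$ from $x$ to each vertex $v$ is a geodesic of $\tG$.

\begin{defn}
Let $\arr{uv}$ be an arrow whose edge is not in $\tT_x$, with $d(x,v)\geq d(x,u)$. The associated \emph{root}, from $x$ to $v$, is the element of $I$ given by
\[
\rho(x,\arr{uv})=\begin{cases}\gamma_{xu}\arr{uv}-\gamma_{xv}&\text{if }d(x,v)>d(x,u),\\ \gamma_{xu}\arr{uv}&\text{if }d(x,v)=d(x,u).\end{cases}
\]
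We call it \emph{binomial} in the first case, and \emph{monomial} in the second.
\end{defn}

At most $2g$ roots start at any vertex. For a reduced walk $w$ starting at $v$, the product $\rho(x,\arr{uv})\,w$ vanishes exactly when the root is monomial and $w$ begins with $\arr{vu}$.

\begin{lemma}\label{lem:basis}
The non-zero products $\rho w$, with $\rho$ a root and $w$ a reduced walk, are distinct and form a basis of $I$. If $w'$ is a reduced walk and $w'\rho w$ has length at most $l$, then its norm in this basis is at most $2\min\{g+1,l\}$.
\end{lemma}
\begin{proof}
A reduced walk $\omega$ from $x$ is either some $\gamma_{xy}$, or is uniquely of the form $\gamma_{xu}\arr{uv}\,w$ with $\arr{uv}$ outside $\tT_x$. In the latter case we attach to it the product
\[
\begin{aligned}
\rho(x,\arr{uv})\cdot w&=\omega-\gamma_{xv}w&&\text{if }d(x,v)>d(x,u),\\
\rho(x,\arr{uv})\cdot w&=\omega&&\text{if }d(x,v)=d(x,u),\\
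\rho(x,\arr{vu})\cdot\arr{uv}\,w&=-\omega&&\text{if }d(x,v)<d(x,u).
\end{aligned}
\]
Each pair of a root and a walk with non-zero product occurs exactly once. The term $\gamma_{xv}w$ is either zero or has fewer steps outside $\tT_x$ than $\omega$. So these products, together with the $\gamma_{xy}$, form a basis of $B$. The $\gamma_{xy}$ map to a basis of $A$, whence the first claim.

To expand $\omega$ in this basis, apply the three formulas repeatedly. Each step consumes one arrow of $\omega$ outside $\tT_x$, and produces one basis element of $I$. The process continues past that arrow only if the initial segment of $\omega$ ending with it is a geodesic. Geodesics repeat no edge, so there are at most $g+1$ steps. There are also no more steps than arrows in $\omega$. Since $w'\rho w$ lies in $I$ and is a signed sum of at most two walks, the second claim follows.
\end{proof}

Let $\widetilde A=B\oplus I[1]$ be the differential graded algebra in which $I[1]$ is a $B$-bimodule of square zero, and the differential is the inclusion of $I$ in $B$. Let $\widetilde A_+$ be its part of positive length. Let $N$ be one of the left $A$-modules $A_0$ or $A_+e_b$. For $\Lambda=A$ or $\widetilde A$, form the usual bar complex
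\[ \BarC(\Lambda,N)=\bigoplus_{r\geq0}(\Lambda_+[1])^{\otimes r}\otimes N, \]
with tensor products over $A_0$. Its differential is the signed sum of three kinds of operations: differentiating one factor, multiplying two adjacent factors, and letting the last factor act on $N$. By inspection,
\begin{equation}\label{eq:bar}
\BarC_k(A,A_0)=\MC_{k,*}(\tG),\qquad e_a\BarC_{k-1}(A,A_+e_b)=\MC_{k,*}(\tG;a,b)\quad(k\geq1),
\end{equation}
compatibly with lengths and differentials.

For given endpoints and length, $\widetilde A_+\to A_+$ is a homotopy equivalence of complexes of free Abelian groups. The same then holds for its tensor powers. Filtering by $r$, we see that $\BarC(\widetilde A,N)\to\BarC(A,N)$ is a quasi-isomorphism. It preserves the length and the initial vertex.

\subsection{The matching}
The cells of $\BarC(\widetilde A,N)$ are the composable expressions $[y_1|\cdots|y_r]\nu$. Here $\nu$ is a basis element of $N$, and it is determined by the vertex at which it starts. Each \emph{factor} $y_i$ is either a non-trivial reduced walk, of degree $1$, or a basis element $\rho w$ of $I$, of degree $2$.

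Put $\mu=\min\{g+1,l\}$, and consider the boundary of a cell of degree $n$ and length $l$. A factor of degree $1$ contributes at most one term, its product with its left neighbour. By Lemma~\ref{lem:basis}, a factor of degree $2$ contributes at most $2\mu$ terms in this way, and at most two more by differentiation. The action on $N$ gives at most one term. Hence
\begin{equation}\label{eq:norm}
\text{the boundary has norm at most }(n+1)(\mu+1).
\end{equation}

Call $y_i$ \emph{good} if it is a root, or if it is an arrow and either $i=1$ or $y_{i-1}y_i=0$. A cell is \emph{critical} if all its factors are good. Otherwise let $y_i$ be its first bad factor. Exactly one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $y_i=\rho w$ has degree $2$, with $w$ non-trivial;
\item $y_i=fw$ has degree $1$, with $f$ an arrow and $w$ non-trivial, and either $i=1$ or $y_{i-1}f=0$;
\item $y_i$ has degree $1$, $i>1$, and $y_{i-1}y_i\neq0$.
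\end{enumerate}
Indeed, whether a root or an arrow annihilates a walk depends only on the first arrow of the walk.

In cases (i) and (ii) the cell $\sigma$ is \emph{lower}, and $\sigma^+$ is obtained by splitting $y_i$ as $\rho|w$ or $f|w$. In case (iii) the cell is \emph{upper}. Merging $y_{i-1}$ with $y_i$ in case (iii) is inverse to splitting.

The \emph{signature} of a lower cell is the sequence $(\deg y_1,\dots,\deg y_i)$, which ends at the first bad factor. We order signatures lexicographically, a sequence being smaller than its extensions. The \emph{weight} is the pair $(-j,\text{signature})$, ordered lexicographically, where $j$ is the total number of factors of degree $2$.

\begin{proposition}\label{prop:matching}
This is a weighted matching. In degree $n$ the weight takes fewer than $(n+1)2^n$ values.
\end{proposition}
\begin{proof}
Let $\sigma$ be lower, with first bad factor in position $i$. Write $\sigma^+=[z_1|z_2|\cdots]\nu$. The factors $z_1,\dots,z_i$ are good, and their degrees form the signature of $\sigma$. Multiplying $z_i$ by $z_{i+1}$ gives $\pm\sigma$. We check that every lower cell produced by another operation has greater weight.

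Differentiating a factor decreases $j$. Non-zero multiplications preserve $j$, because $I[1]$ has square zero and acts trivially on $N$.

Consider $z_pz_{p+1}$ with $p<i$. Since $z_{p+1}$ is good, this product vanishes unless $z_p$ is an arrow and $z_{p+1}$ a root. In that case each resulting cell begins with the good factors $z_1,\dots,z_{p-1}$, followed by a factor of degree $2$ in place of one of degree $1$. If the cell is lower, its signature is therefore greater.

The remaining multiplications, and the action on $N$, leave $z_1,\dots,z_i$ untouched. A lower cell so obtained has a signature which properly extends that of $\sigma$.

Finally, $0\leq j\leq n$, and there are $2^n-1$ non-empty sequences of positive integers with sum at most $n$.
\end{proof}

\begin{remark}\label{rem:count}
A critical cell of degree $n\geq1$ is determined by the following data: its sequence of degrees, for which there are at most $2^{n-1}$ choices; its initial vertex; its first factor, if that is an arrow; and its roots, for each of which there are at most $2g$ choices. Indeed, any arrow after the first position must reverse the last step of the preceding factor.
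\end{remark}

\begin{theorem}\label{thm:upper}
Let $\tG$ be leafless of genus at most $g$, and let $l>k\geq3$. For all vertices $a$ and $b$,
\[ |\Tors\MH_{k,l}(\tG;a,b)|\leq\min\{g+1,l\}^{16^kg^{\lfloor k/2\rfloor}}. \]
\end{theorem}
\begin{proof}
By \eqref{eq:bar}, we must bound the torsion in degree $k-1$ of the length $l$ part of $e_a\BarC(\widetilde A,A_+e_b)$. A critical cell of this degree has at most $\lfloor k/2\rfloor$ roots, and at most $\lfloor k/2\rfloor-1$ if it begins with an arrow. As $\deg a\leq2g$, there are at most $r=2^{k-2}(2g)^{\lfloor k/2\rfloor}$ such cells.

By \eqref{eq:norm} and Proposition~\ref{prop:matching}, Lemma~\ref{lem:morse} applies with $K=(k+1)(\mu+1)\leq\mu^{k+1}$ and $D+1\leq k2^{k-1}$. Lemma~\ref{lem:hadamard} then bounds the order of the torsion by $\mu^{(k+1)k2^{k-1}r}$. The exponent is at most $16^kg^{\lfloor k/2\rfloor}$.
\end{proof}

The matching also shows that few vertices matter in a given degree. For a vertex $x$, let $\Phi(x)$ consist of the neighbours of $x$, together with the vertices $v$ having no neighbour farther from $x$ than $v$. Let $Y_0$ consist of $a$, $b$ and the vertices of degree at least $3$. Put $Y_{r+1}=Y_r\cup\bigcup_{x\in Y_r}\Phi(x)$.

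\begin{lemma}\label{lem:support}
Let $\tG$ be leafless, $k\geq1$, and $R=k+k^22^k$. Then $\MH_{k,*}(\tG;a,b)$ is isomorphic to a direct summand of $\MH_{k,*}(Y_R;a,b)$.
\end{lemma}
\begin{proof}
Work in $C=e_a\BarC(\widetilde A,A_+e_b)$. A \emph{descent} passes from a cell to a cell occurring in its boundary, and an \emph{ascent} passes from a lower cell $\sigma$ to $\sigma^+$. Let $C'$ be spanned by the cells reachable by such moves from the critical cells of degree at most $k$. This is a subcomplex to which the matching restricts, and $\overline{C'}=\overline C$ in degrees at most $k$. Thus $H_{k-1}(C')\to\MH_{k,*}(\tG;a,b)$ is an isomorphism.

Take a shortest sequence of moves reaching a given cell. No ascent directly follows an ascent. So the ascents from a given degree occur in one block, alternating with descents, and they start from cells of strictly increasing weight. All ascents start in degrees less than $k$, so there are at most $k^22^k$ of them.

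A root $\rho(x,\arr{uv})$ ends in $Y_0\cup\Phi(x)$, since $v$ has two neighbours which are no farther from $x$, namely $u$ and its parent in $\tT_x$. Hence the factors of the initial critical cell have endpoints in $Y_k$. A descent creates no new endpoint. An ascent creates one, which lies in $Y_0\cup\Phi(x)$ for an old endpoint $x$. So all endpoints in $C'$ lie in $Y_R$, and the isomorphism above factors through $\MH_{k,*}(Y_R;a,b)$.
\end{proof}

\section{Graphs with prescribed torsion}

We now turn to the constructions. We show that certain groups presented by directed walks occur in magnitude homology, and then that such presentations can simulate finite automata.

\subsection{Schemes}

\begin{defn}
A \emph{scheme} $\tD$ is a finite directed graph without parallel arcs, together with a vertex $a$, a sink $b$, a colouring of the vertices, and a set of \emph{active} ordered pairs of vertices. Whether a pair is active must depend only on its two colours.

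The Abelian group $\Omega_n(\tD)$ is generated by the directed walks $v_0\cdots v_n$ from $a$ to $b$. It has one relation
\[ \sum_{v\,:\,v_{i-1}\to v\to v_{i+1}}v_0\cdots v_{i-1}\,v\,v_{i+1}\cdots v_n=0 \]
for each $0<i<n$ and each choice of walks $v_0\cdots v_{i-1}$ and $v_{i+1}\cdots v_n$ with $(v_{i-1},v_{i+1})$ active.
\end{defn}

\begin{proposition}\label{prop:scheme}
Let $\tD$ be a scheme with $\nu$ vertices, $\epsilon$ arcs and $c$ colours. There is a graph $\tG$ with at most $7(\epsilon+10c\nu)$ edges and the following property. For all $l>k\geq1$, the group $\Tors\Omega_{k+1}(\tD)$ is a direct summand of $\MH_{k,l}(\tG')$ for some subdivision $\tG'$ of $\tG$, with $\tG'=\tG$ if $l=k+1$.
\end{proposition}
\begin{proof}
\emph{Step 1: reducing the number of inactive pairs.} For each colour $\kappa$ add a vertex $o_\kappa$. Add an arc $u\to o_\kappa$ for each $u\neq b$ of colour $\kappa$. Add an arc $o_\kappa\to w$ for each old vertex $w$ such that the pairs $(u,w)$ with $u$ of colour $\kappa$ are inactive. In the resulting directed graph $\tD^+$, declare a pair active exactly when both its vertices are old.

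We claim that $\Omega_n(\tD^+)\cong\Omega_n(\tD)$. A formerly active pair gives the same local relation as before. A formerly inactive pair $(u,w)$ gives $u\,o_\kappa\,w=-\sum_v u\,v\,w$, with $v$ old. New vertices are never consecutive, so we can make this substitution at all of them at once. The substitution respects the relations, because no active pair contains a new vertex. It is inverse to the map induced by inclusion.

\emph{Step 2: the graph.} The vertices of $\tG$ are the pairs $(v,i)$, with $v$ in $\tD^+$ and \emph{level} $i\in\bZ/7$, and seven more vertices $*_i$. The edges join
\begin{itemize}
\item $(u,i)$ to $(v,i+1)$, for each arc $u\to v$ of $\tD^+$;
\item $(u,i)$ to $(w,i+2)$, for each inactive pair $(u,w)$ of $\tD^+$;
\item $*_i$ to all vertices of levels $i$ and $i+3$.
\end{itemize}
For each $i$ there are at most $\epsilon+2c\nu$, $4c\nu$ and $4\nu$ edges of the three kinds. Those of the last kind make $\tG$ connected.

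Let $\cW$ consist of the lifts, from $(a,0)$ to $\bar b=(b,k+1)$, of the directed walks of length $k+1$ in $\tD^+$. No subwalk of length at least $3$ is a geodesic, because of the vertices $*_i$. A subwalk of length $2$, from $(u,i)$ to $(w,i+2)$, is a geodesic exactly when $(u,w)$ is active. Its endpoints have no common neighbour $*_{i'}$, and the only way to write $2$ in $\bZ/7$ as a sum of two of $\pm1,\pm2$ is $1+1$. So their common neighbours are the $(v,i+1)$ with $u\to v\to w$. Thus $\cW$ is closed.

The complex $\MC(\cW)$ has basis $\cW$ in its top degree $k+1$. In degree $k$ its basis consists of the tuples obtained by deleting the middle vertex of an active pair. Therefore $H^{k+1}(\MC(\cW))=\Omega_{k+1}(\tD^+)$. By universal coefficients, $\Tors H_k(\MC(\cW))\cong\Tors\Omega_{k+1}(\tD)$. Lemma~\ref{lem:closed} settles the case $l=k+1$.

\emph{Step 3: larger lengths.} Let $s=l-k\geq2$. Form $\tG'$ by replacing each edge at $\bar b$ by a path of length $s$, and call the interior vertices of these paths \emph{inner}. Let $\cW'$ consist of the subdivided walks of $\cW$. Since $b$ is a sink, only their last steps are affected. Take such a walk, let $y$ be its last non-inner vertex before $\bar b$, and let $\omega$ be a subwalk.
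\begin{itemize}
\item If $\omega$ ends at or before $y$, the analysis of Step 2 is unchanged.
\item If $\omega$ starts at an inner vertex, it is the only geodesic between its endpoints.
\item If $\omega$ runs from a non-inner vertex to $\bar b$, the geodesics between its endpoints are the subdivided geodesics of $\tG$.
\item Let $\omega$ run from a non-inner vertex $x$ to an inner vertex $z$, lying $t<s$ steps after $y$. Suppose that its part from $x$ to $y$ is a geodesic, of length $r\leq2$. Then $d_\tG(x,\bar b)\geq r$, since for $r=2$ the levels of $x$ and $\bar b$ differ by $3$. A walk from $x$ to $z$ through $\bar b$ has length at least $(r+s-1)+(s-t)>r+t$. So $\omega$ is a geodesic, and all geodesics from $x$ to $z$ end with the same segment from $y$.
\end{itemize}
Hence $\cW'$ is closed, and the tuples without inner entries span a subcomplex of $\MC(\cW')$ isomorphic to $\MC(\cW)$.

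In the quotient by this subcomplex, call a tuple upper if its first inner entry is immediately preceded by $y$, and lower otherwise. By the last item, inserting $y$ there is a bijection $\sigma\mapsto\sigma^+$ from lower to upper tuples. Every face of $\sigma^+$ other than $\sigma$ is upper or zero. The quotient is acyclic by Lemma~\ref{lem:morse}, and we conclude as in Step~2.
\end{proof}

The next example is a variant of the construction of~\cite{KY}, applied to the doubling telescope which Newman~\cite{New} credits to Speyer.

\begin{example}\label{ex:three}
Let $K$ be a $2$-dimensional simplicial complex. Take arcs from $a$ to its vertices, from vertices to incident edges, from edges to incident triangles, and from triangles to $b$. Use one colour, and let all pairs be active. The relations in positions $1$ and $2$ identify the walks of length $4$ with oriented triangles. Those in position $3$ are the coboundaries of edges. So $\Omega_4\cong H^2(K)$.

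If $N=\sum_{i=0}^n\varepsilon_i2^i\geq1$ in binary, the presentation complex of
$\langle x_0,\dots,x_n\mid x_{i+1}=x_i^2,\ \prod x_i^{\varepsilon_i}=1\rangle$
has $H^2\cong\bZ/N$. Its relators have total length $O(n)$, so it has a triangulation with $O(n)$ simplices. Therefore, for all $N\leq2^n$ and $l>3$, the group $\bZ/N$ is a summand of $\MH_{3,l}$ of a graph of genus $O(n)$, with an absolute implied constant.
\end{example}

\subsection{Transducers}

\begin{defn}
A \emph{transducer} $\cT$ of width $\Delta$ consists of finite sets of \emph{letters}, \emph{states}, \emph{transitions} and \emph{entries}, where some of the letters are declared \emph{final}. A transition $\theta$ has a source state, a target state, and two labels $\lambda_1(\theta),\lambda_2(\theta)$, which are letters. An entry $\eta$ has a target state and two labels $\lambda_1(\eta),\lambda_2(\eta)$. These are formal sums $[x_1]+\dots+[x_e]$ of letters, with $0\leq e\leq\Delta$ and repetitions allowed. The size $|\cT|$ is the total number of letters, states, transitions and entries.

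A \emph{run} of length $j\geq2$ is a composable sequence $\omega=\eta\theta_2\cdots\theta_j$ in which both labels of $\theta_j$ are final. For $i=1,2$, the product $\lambda_i(\omega)=\lambda_i(\eta)\lambda_i(\theta_2)\cdots\lambda_i(\theta_j)$ is a formal sum of words. The Abelian group $M_j(\cT)$ is generated by the runs of length $j$, subject to
\begin{equation}\label{eq:runs}
\sum_\omega\big(\text{coefficient of }w\text{ in }\lambda_i(\omega)\big)\,\omega=0
\end{equation}
for each \emph{track} $i\in\{1,2\}$ and each word $w$ of length $j$.
\end{defn}

\begin{theorem}\label{thm:transducer}
For each $\Delta$ there is a constant $C_\Delta$ such that the following holds. Given a transducer $\cT$ of width $\Delta$ and an integer $r\geq0$, there is a graph $\tG$ with at most $C_\Delta(|\cT|+r)$ edges such that, for all $j\geq2$ and $k=2j+r$, the group $\Tors M_j(\cT)$ is a direct summand of $\MH_{k,k+1}(\tG)$. For each $l>k$, it is also a direct summand of $\MH_{k,l}$ of a subdivision of $\tG$.
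\end{theorem}
\begin{proof}
We build a scheme $\tD$ with $O_\Delta(|\cT|)$ vertices and arcs and $O_\Delta(1)$ colours, such that $\Omega_{2j+1}(\tD)\cong M_j(\cT)$ for all $j\geq2$. Appending a directed path of length $r$ at the sink, with no new active pairs, moves this group to $\Omega_{2j+r+1}$. Proposition~\ref{prop:scheme} then gives the theorem.

\emph{The scheme.} We start with the vertices $a$, $b$, the states $q$, the transitions $\theta$ and the entries $\eta$. For each track $i$ we add a copy $x^i$ of each letter $x$, and vertices $h^i_0,\dots,h^i_{\Delta+1}$. The arcs are
\begin{gather*}
a\to\eta\to\operatorname{target}(\eta),\qquad \operatorname{source}(\theta)\to\theta\to\operatorname{target}(\theta),\\
q\to h^i_0,\qquad\theta\to\lambda_i(\theta)^i,\qquad h^i_s\to x^i\to h^i_0,\qquad x^i\to b\ \text{ for $x$ final}.
\end{gather*}
The pairs $(q,x^i)$, $(\theta,h^i_0)$, $(\theta,b)$ and $(a,x^i)$ are active.

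For each entry $\eta$ and track $i$ we then attach a gadget. Write $\lambda_i(\eta)=[x_1]+\dots+[x_e]$, and omit the superscript $i$. The gadget has new vertices $u_s,v_s,v'_s$ and the following arcs and active pairs, where $y$ ranges over all letters of track $i$:
\[
\begin{array}{c|c|c}
&\text{arcs}&\text{active pairs}\\ \hline
0\leq s\leq e& a\to u_s,\quad \eta,u_s\to v_s\to h_s,h_{s+1}&(\eta,h_s),\ (a,v_s),\ (v_s,y)\\
1\leq s\leq e& u_s\to v'_s\to h_0,h_s,\quad u_s\to x_s&(u_s,h_s),\ (v'_s,y),\ (u_s,h_0)
\end{array}
\]
No other pair is active. We use one colour for the states, one for the transitions, and one for the letters of each track. Entries are coloured by the numbers of terms in their labels, and the other vertices by their name, index $s$ and track.

\emph{Walks through a state.} Consider the walks of length $2j+1$ from $a$ to $b$ which begin with $a\,\eta\,q_1$. On each track they have the forms
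\begin{align*}
P_t&=a\,\eta\,q_1\,\theta_2\,q_2\cdots q_t\;h_0\,y_{t+1}\cdots h_0\,y_j\,b&&(1\leq t<j),\\
P'_t&=a\,\eta\,q_1\,\theta_2\,q_2\cdots\theta_t\;\lambda_i(\theta_t)\,h_0\,y_{t+1}\cdots h_0\,y_j\,b&&(2\leq t\leq j).
\end{align*}
Each $P_t$ occurs in exactly one relation at a pair $(q_t,y_{t+1})$. It reads $P_t=-\sum P'_{t+1}$, summed over the transitions from $q_t$ with $i$-th label $y_{t+1}$. For $t<j$, each $P'_t$ occurs in exactly one relation at $(\theta_t,h_0)$, which reads $P'_t=-P_t$. These two families of relations do nothing but eliminate the $P_t$ and $P'_t$ with $t<j$.

Now fix $\eta\theta_2\cdots\theta_j$. There is one walk $P'_j$ for each final label of $\theta_j$, and the relation at $(\theta_j,b)$ sets their sum to zero. A generator survives exactly when the sequence is a run $\omega$. The two walks are then $\omega$ on track $1$ and $-\omega$ on track $2$. Consequently, the walk $P_1$ with entry $\eta$, track $i$ and letters $y_2,\dots,y_j$ equals
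\begin{equation}\label{eq:z}
z=(-1)^i\sum\omega,
\end{equation}
summed over the runs $\eta\theta_2\cdots\theta_j$ with $\lambda_i(\theta_t)=y_t$ for all $t$.

\emph{Walks through a gadget.} Every other walk passes through the gadget of a unique pair $(\eta,i)$, and has the form $a\,\alpha\,\beta\,\gamma\,y_2\,h_0\cdots y_j\,b$. Fix $\eta$, $i$ and $y_2,\dots,y_j$, and abbreviate this walk to $\langle\alpha\beta\gamma\rangle$. The relation at $(\eta,h_0)$ is $z+\langle\eta v_0h_0\rangle=0$. The other relations in the table each have two terms, and they successively give
\begin{align*}
\langle\eta v_sh_s\rangle=\langle u_sv_sh_{s+1}\rangle&=-z,&\langle\eta v_sh_{s+1}\rangle=\langle u_sv_sh_s\rangle&=z&&(0\leq s\leq e),\\
\langle u_sv'_sh_s\rangle=\langle u_sx_sh_0\rangle&=-z,&\langle u_sv'_sh_0\rangle&=z&&(1\leq s\leq e).
\end{align*}
This lists all walks through the gadget, and these values satisfy all relations in the table. So those relations eliminate the gadget walks and impose nothing else.

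Only the relations at the pairs $(a,x^i)$ remain. For given $y_2,\dots,y_j$, such a relation sums the walks $\langle u_sx_sh_0\rangle$ with $x_s=x$, over all entries. By \eqref{eq:z} it is, up to sign, the relation \eqref{eq:runs} for track $i$ and the word $xy_2\cdots y_j$. Since \eqref{eq:runs} is empty for words whose last letter is not final, we obtain $\Omega_{2j+1}(\tD)\cong M_j(\cT)$.
\end{proof}

\section{Applications}\label{sec:app}

We deduce the four theorems of the introduction, beginning with ranks.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $\tG$ has an edge. Apply Lemma~\ref{lem:morse} to $\BarC(\widetilde A,A_0)$. In Remark~\ref{rem:count}, the first arrow, or the initial vertex if the cell begins with a root, can be chosen in at most $2\,\#E(\tG)$ ways. So there are at most $2^k(2g)^{\lfloor k/2\rfloor}\#E(\tG)$ critical cells of degree $k$, which gives the upper bound.

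Now join two vertices by $g+1$ internally disjoint paths of length $L\geq4$. Any two of the paths form an isometric cycle of length $2L$. Hence exactly $g$ roots start at each vertex, all binomial and of length $L$. A critical cell consists of $r\geq0$ arrows going back and forth along an edge, followed by $j\geq0$ roots. Its length exceeds its degree by $j(L-2)$. The differential of the quotient complex raises this difference by $1$, so it vanishes. The dimension in degree $k$ is thus at least $g^{\lfloor k/2\rfloor}\#V\geq\frac12g^{\lfloor k/2\rfloor}\#E$.
\end{proof}

\begin{remark}\label{rem:fg}
For $g=1$ we recover the known fact~\cite{Gu} that $\MH^2_L$ of the cycle of length $2L$ is non-zero. Contractions preserve the length grading, and each graph contributes to finitely many lengths in a given degree. So $\bigoplus_l\MH^2_l$ is not a finitely generated module over the opposite contraction category in genus one. The finite generation argument of~\cite{CC} should therefore be read one length at a time. Theorem~\ref{thm:A}(a) supplies the uniformity in $l$ asserted in \cite[Theorem~1]{CC}.
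\end{remark}

The largest torsion comes from the automaton which adds $1$ to a number.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A prime power dividing $m(g,k,l)$ divides the order of $\Tors\MH_{k,l}(\tG;a,b)$ for some leafless $\tG$ of genus at most $g$ and some $a,b$. So (a) follows from Theorem~\ref{thm:upper}.

For $k=3$, part (b) follows from Example~\ref{ex:three} with $N$ a power of $p$. Let $k\geq4$, $j=\lfloor k/2\rfloor$ and $n\geq2$. Take the letters $0,\dots,n-1$, all final except $n-1$, and three states $0,1,*$. For each letter $x$ and each $c\in\{0,1\}$, take a transition from $c$ to $\lfloor(x+c)/n\rfloor$ with labels $(x,\ x+c\bmod n)$. Add a loop at $*$ with labels $(0,0)$. The entries are as follows, where $x$ ranges over the letters:
\[
\begin{array}{c|c|c}
\text{target}&\lambda_1&\lambda_2\\ \hline
0&p[x]&[x]\\
\lfloor(x+1)/n\rfloor&[x]&[x+1\bmod n]\\
{*}&\text{empty}&[0]
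\end{array}
\]
This transducer has width $p$ and size $5n+5$.

Read a word of length $j$ as an integer in base $n$, least significant digit first. The words ending in a final letter are the integers $0\leq w<N$, where $N=(n-1)n^{j-1}$. The three rows of the table give, respectively, runs $y_w$ with labels $(p[w],[w])$ for $0\leq w<N$; runs $z_w$ with labels $([w],[w+1])$ for $0\leq w<N-1$; and one run $z_{-1}$ with labels $(\text{empty},[0])$. Setting $z_{N-1}=0$, the relations are
\[ py_w+z_w=0,\qquad y_w+z_{w-1}=0\qquad(0\leq w<N). \]
They reduce to $y_{w+1}=py_w$ and $py_{N-1}=0$, so $M_j\cong\bZ/p^N$.

Apply Theorem~\ref{thm:transducer} with $r=k-2j\leq1$. It gives $v_p(m(g,k,l))\geq(n-1)^j$ whenever $C_p(5n+6)\leq g$. Take $c_p\leq1/(16C_p)$ and $n=\lfloor c_pg\rfloor+1$; if $n=1$ there is nothing to prove.
\end{proof}

Replacing addition by rotation produces all primes in a single graph.

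\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $p\in\{2,3\}$ we define a transducer $\cT_p$ with letters $0,1,\#$, of which only $\#$ is final. Let $x,x',y$ range over $\{0,1\}$. The states are $\iota$, $\dagger$ and the pairs $(y,x)$.

The state $\iota$ has entries labelled $(p[x],[x])$ and loops labelled $(x,x)$. The state $(y,x)$ has an entry labelled $([x],[y])$, and a transition to each $(y,x')$ labelled $(x',x)$. Finally, there are transitions labelled $(\#,\#)$ from $\iota$ and from each $(y,y)$ to $\dagger$.

For a binary word $w=x_1\cdots x_t$, put $\tau w=x_tx_1\cdots x_{t-1}$. There are two runs of length $t+1$ for each $w$, namely $y_w$ with labels $(p[w\#],[w\#])$, and $z_w$ with labels $([w\#],[(\tau w)\#])$. The relations reduce to $y_{\tau w}=py_w$. Hence
\[ M_{t+1}(\cT_p)\cong\bigoplus_O\bZ/(p^{|O|}-1), \]
summed over the orbits $O$ of $\tau$ on $\{0,1\}^t$. The number $n_t$ of orbits of size $t$ tends to infinity with $t$.

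Let $\tG$ be the wedge of the two graphs given by Theorem~\ref{thm:transducer} with $r=0$. By \eqref{eq:wedge}, the group $\MH_{2t+2,2t+3}(\tG)$ contains $\big(\bZ/(2^t-1)\oplus\bZ/(3^t-1)\big)^{n_t}$. Given a finite Abelian group, there are arbitrarily large $t$ such that $2^t-1$ annihilates its odd part and $3^t-1$ annihilates its $2$-part. For large such $t$, the group embeds.
\end{proof}

For Theorem~\ref{thm:B} we need to realise many different cyclic groups. From degree $4$ onwards we can improve on Example~\ref{ex:three}.

\begin{proposition}\label{prop:all}
Let $n=2^s$ with $s\geq3$ odd, and let $l>k\geq4$. For every $1\leq N<n^n$, the group $\bZ/N$ is a direct summand of $\MH_{k,l}$ of a graph of genus $O(n+k)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
Write $N=\sum_{x=0}^{n-1}N_xn^x$ with $0\leq N_x<n$. By Horner's rule, $\bZ/N$ has generators $t_0,\dots,t_{n-1}$, $\alpha_0,\dots,\alpha_n$, $\beta_1,\dots,\beta_n$ and relations
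\begin{equation}\label{eq:horner}
t_0=\alpha_0=\alpha_n=0,\qquad t_{y+1}=t_y+t_1\quad(1\leq y\leq n-2),\qquad\alpha_{x-1}=t_{N_{x-1}}-\beta_x,
\end{equation}
together with $\beta_x=-n\alpha_x$. Here and below $1\leq x\leq n$.

We modify this presentation twice. First, move all terms in \eqref{eq:horner} to one side. If a generator $\gamma=\gamma_0$ occurs $e$ times there, add generators $\gamma_1,\dots,\gamma_{2e}$ and relations $\gamma_{i-1}+\gamma_i=0$. Replace the $i$-th occurrence by $\gamma_{2i}$ if it is $+\gamma$, and by $\gamma_{2i-1}$ if it is $-\gamma$. We obtain $O(n)$ \emph{short} relations with all coefficients $+1$, and each generator occurs in at most three of them.

Second, put $c_{x,0}=\alpha_x$ and $c_{x,s}=\beta_x$, and add generators $c_{x,i}$ for $0<i<s$. Since $s$ is odd, we may replace $\beta_x=-n\alpha_x$ by the relations
\[ E_{x,i}\colon\quad 2c_{x,i-1}+c_{x,i}=0\qquad(1\leq i\leq s). \]

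We realise the result as $M_2(\cT)$. The letters, all final, are $1,\dots,n$, a symbol $\#$, and the short relations. A short relation $S$ will correspond to the word $S\#$ on track $1$. The relation $E_{x,i}$ will correspond to the word $x\,i$, on track $1$ if $i$ is even and on track $2$ if $i$ is odd. All transitions end in one extra state.
\begin{itemize}
\item One state has the entries $([x],2[x])$ for all $x$, and the transitions $(i,i+1)$ for even $0<i<s$. Another has the entries $(2[x],[x])$, and the transitions $(i+1,i)$ for odd $0<i<s$. Their runs are the $c_{x,i}$ with $0<i<s$.
\item Each remaining generator has its own state, with one entry and one transition. The first label of the entry is the sum of the short relations containing the generator, and that of the transition is $\#$. The second labels are $2[x]$ and $1$ for $\alpha_x$; $[x]$ and $s$ for $\beta_x$; and the empty sum and $\#$ otherwise.
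\end{itemize}
The non-empty relations \eqref{eq:runs} are exactly the short relations and the $E_{x,i}$. So $M_2(\cT)\cong\bZ/N$. The transducer has width $3$ and size $O(n)$, and Theorem~\ref{thm:transducer} applies with $r=k-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Lower bounds.} For some $c>0$ and all large $g$, the number $m(g,3,l)$ is divisible by every integer up to $2^{cg}$, by Example~\ref{ex:three}. For $k\geq4$, the number $m(g,k,l)$ is divisible by every integer up to $g^{cg}$, by Proposition~\ref{prop:all}. Now use Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,N)=\Theta(N)$.

\emph{Upper bounds for $k=3$.} If all prime powers dividing $m$ are at most $N$, then $m$ divides $N!$, so $\log\log m\leq2\log N$. Both bounds follow from Theorem~\ref{thm:A}(a).

\emph{Upper bound for fixed $l$.} Let $\tG$ be leafless of genus at most $g$. Each leaf of $\tT_a$ meets an edge outside $\tT_a$, so there are at most $2g$ leaves. Hence the ball of radius $l$ about $a$ has at most $2gl+1$ vertices. It contains all fillings of tuples of length $l$ from $a$, so the subgraph it induces has the same complex $\MC_{*,l}(-;a,b)$ as $\tG$. This subgraph has $O_l(g)$ edges, which leaves $g^{O_l(g)}$ possibilities for the complex. Multiplying the orders of their torsion groups, and using Theorem~\ref{thm:upper}, we get $\log m(g,k,l)\leq g^{O_{k,l}(g)}$.

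\emph{Upper bound for all $l$.} Implied constants now depend only on $k$. By Lemma~\ref{lem:support}, it suffices to annihilate the torsion of the groups $\MH_{k,*}(Y_R;a,b)$. Such a group depends only on the set $Y_R$, its points $a,b$, and its betweenness relation. We count these structures by counting sign patterns in successive rounds, in the manner of~\cite{GJ}.

The leafless graph $\tG$ is a subdivision of a multigraph on $Y_0$, with at most $2g$ vertices and $3g$ edges. Fix this multigraph and $a,b$, in one of $g^{O(g)}$ ways. Let $\xi$ be the vector of lengths of its edges, and fix $\xi$ modulo $2^R$, in one of $2^{O(g)}$ ways. A \emph{round} tests the signs of $g^{O(1)}$ affine functions of $\xi$, chosen according to the outcomes of the earlier rounds. Since $N$ affine functions in $3g$ variables have at most $(2N+1)^{3g}$ sign patterns, a round has $g^{O(g)}$ outcomes.

Let $d_t(u,v)$ be the least length of a walk in the multigraph from $u$ to $v$ with at most $t$ edges. We have $d_{2t}(u,v)=\min_w\big(d_t(u,w)+d_t(w,v)\big)$. So after $O(\log g)$ rounds, all distances in $Y_0$ are known affine functions of $\xi$.

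Suppose that the positions of the points of $Y_r$ along the edges are known affine functions, with coefficients in $2^{-r}\bZ$. One round orders these points along each edge. Another determines their mutual distances, each of which is a minimum of at most five affine functions. Consider a segment of length $s$ between consecutive points $u,v$ of $Y_r$, and let $x\in Y_r$. The vertex $t$ steps from $u$ on this segment is at distance
\[ \min\{d(x,u)+t,\ d(x,v)+s-t\} \]
from $x$. Put $t_x=(d(x,v)-d(x,u)+s)/2$. The new points of $Y_{r+1}$ on the segment are given by those of the values $1$, $s-1$, $\lfloor t_x\rfloor$, $\lceil t_x\rceil$ which lie strictly between $0$ and $s$. For $r<R$, the fractional part of $t_x$ is determined by $\xi$ modulo $2^R$. So these values are affine, with coefficients in $2^{-r-1}\bZ$, and one further round determines $Y_{r+1}$.

It follows that $|Y_R|\leq g^{O(1)}$, and that $O(\log g)$ rounds determine $Y_R$ with its betweenness relation. There are thus $g^{O(g\log g)}$ possible groups. By Lemma~\ref{lem:hadamard}, each has torsion of order at most $k^{|Y_R|^{k-1}}$. We conclude that $\log m(g,k)\leq g^{O(g\log g)}$, as required.
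\end{proof}

\end{document}
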